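\documentclass[11pt]{article}
\usepackage{amsthm,fullpage}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\se}[1]{\mathrel{\overset{#1}{\rule[0.5ex]{1.4em}{0.4pt}}}}

\begin{document}
\title{A Short Proof of the Characterization of Signed-Eliminable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Signed-eliminable graphs are an analogue of chordal graphs for graphs with positive and negative edges.
Nuida characterized them by chordality in each sign, a condition on alternating paths with four vertices, and two families of forbidden induced subgraphs.
In this paper, we give a short and self-contained proof of his theorem.
We direct the edges by inclusion of neighborhoods, and show that every sink strong component of the resulting digraph contains a vertex that can be eliminated.
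\end{abstract}

\section{Introduction}
\label{sec:intro}

A graph is {\em chordal} if all of its induced cycles are triangles.
By classical results of Dirac \cite{Dir} and of Fulkerson and Gross \cite{FG}, these are exactly the graphs that can be taken apart by repeatedly deleting a vertex whose neighbors form a clique.
Nuida \cite{Nui} studied a version of this process for graphs whose edges carry signs, in which the deleted vertex must also satisfy a condition relating the two signs.
Such a vertex is called {\em signed-simplicial}, and a graph that can be taken apart in this way is called {\em signed-eliminable}.
His main theorem \cite[Theorem 5.1]{Nui} determines all obstructions: chordless cycles of length at least four in one sign, alternating paths on four vertices that lack certain chords, and two infinite families called {\em mountains} and {\em hills}.

Our purpose is to give a short proof of this theorem (Theorem \ref{thm:main} below).
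The difficulty is to find a signed-simplicial vertex in a graph with no obstruction.
In \cite[Section 5]{Nui} this is done by an induction with three main cases, which takes fourteen lemmas and two corollaries.
We locate the vertex directly.
Direct each edge towards the end that has the larger neighborhood in the opposite sign, and in both directions if the two neighborhoods are equal.
Two consecutive arcs of different signs always have a shortcut, and this forces all edges within a strong component to have the same sign.
If no arc leaves the component, then its boundary in that sign is a clique, since a missing edge would produce a mountain or a hill.
The unsigned theory now supplies a simplicial vertex in the component, and this vertex turns out to be signed-simplicial.
The argument consists of three short lemmas together with one standard fact on chordal graphs, which we also prove.

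Let us describe the relation to earlier work.
First, the theorem, the notions in it and the proof of its easy direction are due to Nuida; we reproduce this material in Sections \ref{subsec:SEO} and \ref{sec:obstructions} so that the proof is complete.
The theorem is used in the study of free multiplicities on braid arrangements by Abe, Nuida and Numata \cite{ANN} and by DiPasquale \cite{DiP}.
Both papers quote it from \cite{Nui}, and we know of no other proof.
Laurent and Tanigawa \cite{LT} characterized the existence of a different kind of elimination ordering for weighted graphs.
Secondly, comparing vertices by inclusion of neighborhoods is a standard device in the theory of threshold graphs (see \cite{MP}), and a preorder that compares the signs at two vertices entry by entry appears in the recent preprint \cite{Pre}, which we have seen only in part.
Our relation compares only adjacent vertices, and only in the sign opposite to that of their edge.
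Finally, the shortcut argument has a relative in \cite[Section 2]{ANN}, where a relation on the neighbors of the last vertex of a given signed elimination ordering is shown to be acyclic by shortening chains.

The plan of the paper is the following.
Section \ref{sec:preliminary} contains the notation, the fact on chordal graphs, and the reduction to signed-simplicial vertices.
Section \ref{sec:obstructions} treats the obstructions.
In Section \ref{sec:characterization} we state the theorem and give the new proof.

\section{Preliminaries}
\label{sec:preliminary}

\subsection{Graphs}
\label{subsec:graphs}

Graphs are finite and have no loops or multiple edges.
For a set $K$ of vertices of a graph $H$, we write $H|_K$ for the subgraph induced by $K$, and $N_H(K)$ for the set of vertices {\em outside} $K$ that have a neighbor in $K$.
A vertex is {\em simplicial} if its neighbors form a clique, where the empty set counts as a clique.
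The next lemma is a well-known form of Dirac's theorem \cite{Dir} (compare \cite[Lemma 2.3]{Nui}); we include a standard proof.

\begin{lem}
\label{lem:Dirac}
Let $H$ be a chordal graph and $K$ a nonempty set of vertices such that $N_H(K)$ is a clique.
Then $K$ contains a simplicial vertex of $H$.
\end{lem}
\begin{proof}
We use induction on $|K|$, the case $|K| = 1$ being clear.
If $H|_K$ is disconnected, apply the induction hypothesis to one of its components.
Otherwise, put $B = N_H(K)$ and choose $x \in K$ with the most neighbors in $B$.
Suppose that some $b \in B$ is not adjacent to $x$, and take a shortest path $P$ from $x$ to $b$ in $H|_{K \cup \{b\}}$.
Every neighbor of $x$ in $B$ is adjacent to both ends of the induced path $P$, hence to all vertices of $P$ by chordality.
Thus the vertex preceding $b$ on $P$ has more neighbors in $B$ than $x$ has, a contradiction.
Therefore $B \cup \{x\}$ is a clique.
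It contains $N_H(K \setminus \{x\})$, so the induction hypothesis applies to $K \setminus \{x\}$.
\end{proof}

\subsection{Signed Graphs}
\label{subsec:signed}

In a {\em signed graph} $G = (V,E)$, each edge has exactly one of the signs $+$ and $-$.
The letters $\sigma$ and $\tau$ always denote signs.
Let $G_\sigma$ be the graph on $V$ formed by the edges of sign $\sigma$, and write $v \se{\sigma} w$ if $vw$ is such an edge.
We put $N_\sigma(K) = N_{G_\sigma}(K)$ and $N_\sigma(v) = N_\sigma(\{v\})$.
Induced subgraphs of $G$ inherit the signs.
An {\em alternating $4$-path} consists of four distinct vertices with $u \se{\sigma} v \se{-\sigma} w \se{\sigma} x$; further edges among them are allowed.

\subsection{Signed Elimination Orderings}
\label{subsec:SEO}

\begin{defn}[\cite{Nui}]
\label{defn:SEO}
A linear ordering of the vertices of a signed graph $G$ is a {\em signed elimination ordering} if the following hold for each $\sigma$ whenever two distinct vertices $u$ and $v$ precede a vertex $w$:
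\begin{description}
\item[(E1)] $u \se{\sigma} w \se{\sigma} v$ implies $u \se{\sigma} v$;
\item[(E2)] $u \se{\sigma} v \se{-\sigma} w$ implies $u \se{\sigma} w$.
\end{description}
If such an ordering exists, $G$ is {\em signed-eliminable}.
A vertex $v$ of $G$ is {\em signed-simplicial} if the following hold for each $\sigma$:
\begin{description}
\item[(S1)] $v$ is simplicial in $G_\sigma$;
\item[(S2)] $N_{-\sigma}(w) \subseteq N_{-\sigma}(v)$ for every $w \in N_\sigma(v)$.
\end{description}
\end{defn}

\begin{lem}
\label{lem:reduction}
A signed graph is signed-eliminable if and only if each of its nonempty induced subgraphs has a signed-simplicial vertex.
\end{lem}
\begin{proof}
Conditions (E1) and (E2) say that each vertex $w$ is signed-simplicial in the subgraph induced by $w$ and its predecessors.
Given such an ordering, the last vertex of any nonempty induced subgraph is therefore signed-simplicial in that subgraph.
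For the converse, put a signed-simplicial vertex last, delete it, and repeat.
\end{proof}

\section{Obstructions to Signed Elimination}
\label{sec:obstructions}

In this section we recall the obstructions found in \cite[Section 4]{Nui}.

\begin{defn}
\label{defn:mountain_hill}
Start with a path $v_1 v_2 \cdots v_n$ all of whose edges have sign $-\sigma$.
\begin{enumerate}
\item For $n \geq 3$, the ($\sigma$-){\em mountain} $(v_1,\dots,v_n;w)$ is obtained by adding a vertex $w$ and edges of sign $\sigma$ from $w$ to $v_2,\dots,v_{n-1}$.
\item For $n \geq 2$, the ($\sigma$-){\em hill} $(v_1,\dots,v_n;w_1,w_2)$ is obtained by adding two vertices $w_1$, $w_2$ and edges of sign $\sigma$ from $w_1$ to $w_2$, from $w_1$ to $v_1,\dots,v_{n-1}$, and from $w_2$ to $v_2,\dots,v_n$.
\end{enumerate}
\end{defn}

\begin{lem}
\label{lem:mountain_hill}
Mountains and hills have no signed-simplicial vertex.
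\end{lem}
\begin{proof}
In both graphs, (S1) fails at $v_2,\dots,v_{n-1}$.
Note that (S2) fails at both ends of an induced path with two edges of different signs.
In a mountain, the paths $v_1v_2w$ and $v_nv_{n-1}w$ thus exclude $v_1$, $v_n$ and $w$.
In a hill, the paths $v_1v_2w_2$ and $v_nv_{n-1}w_1$ exclude $v_1$, $v_n$, $w_1$ and $w_2$.
\end{proof}

\begin{lem}
\label{lem:alternating}
Suppose that the subgraph induced by an alternating $4$-path $u \se{\sigma} v \se{-\sigma} w \se{\sigma} x$ has a signed-simplicial vertex.
Then $u \se{\sigma} x$, and moreover $u \se{\sigma} w$ or $v \se{\sigma} x$.
\end{lem}
\begin{proof}
Reversing the path if necessary, we may assume that the vertex is $u$ or $v$.
If it is $v$, then (S2) gives $v \se{\sigma} x$, and then (S1) gives $u \se{\sigma} x$.
If it is $u$, then (S2) gives first $u \se{-\sigma} w$ and next $u \se{\sigma} x$, and then (S1) gives $v \se{\sigma} x$.
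\end{proof}

\section{The Characterization of Signed-Eliminable Graphs}
\label{sec:characterization}

\subsection{The Statement}
\label{subsec:statement}

\begin{thm}[{Nuida \cite[Theorem 5.1]{Nui}}]
\label{thm:main}
A signed graph $G$ is signed-eliminable if and only if it has the following three properties:
\begin{description}
\item[(C1)] $G_\sigma$ is chordal for each sign $\sigma$.
\item[(C2)] Every alternating $4$-path $u \se{\sigma} v \se{-\sigma} w \se{\sigma} x$ satisfies $u \se{\sigma} x$, and moreover $u \se{\sigma} w$ or $v \se{\sigma} x$.
\item[(C3)] No induced subgraph of $G$ is a mountain or a hill.
\end{description}
\end{thm}

\begin{rem}
The sentence preceding \cite[Theorem 5.1]{Nui} calls alternating $4$-paths induced, but (C2) is proved and used there for all of them, as stated here.
This reading is necessary, as the $4$-cycle with alternating signs shows.
In \cite{ANN,DiP}, (C2) is replaced by the condition that all induced subgraphs on four vertices are signed-eliminable.
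That condition is clearly necessary, and it implies (C2) by Lemmas \ref{lem:reduction} and \ref{lem:alternating}, so that version of the theorem follows as well.
\end{rem}

Since no vertex of a chordless cycle of length at least four is simplicial in the cycle, Lemma \ref{lem:reduction} shows that (C1) is necessary.
Together with Lemmas \ref{lem:alternating} and \ref{lem:mountain_hill}, it also shows that (C2) and (C3) are necessary.

For the rest of the paper, let $G = (V,E)$ be a nonempty signed graph satisfying (C1)--(C3).
These conditions pass to induced subgraphs, so by Lemma \ref{lem:reduction} we only have to find one signed-simplicial vertex of $G$.

\subsection{Proof of Theorem \ref{thm:main}, First Step}
\label{subsec:step1}

We begin with a way of finding a simplicial vertex for one sign.

\begin{defn}
\label{defn:summit}
A nonempty set $K \subseteq V$ is a {\em $\sigma$-summit} if $G_\sigma|_K$ is connected and there is a set $A \subseteq V$ such that
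\begin{displaymath}
N_{-\sigma}(v) = A \ \mbox{ for all } v \in K
\qquad \mbox{and} \qquad
N_{-\sigma}(u) \subsetneq A \ \mbox{ for all } u \in N_\sigma(K) \enspace.
\end{displaymath}
\end{defn}

\begin{lem}
\label{lem:summit}
Every $\sigma$-summit $K$ contains a simplicial vertex of $G_\sigma$.
\end{lem}
\begin{proof}
By (C1) and Lemma \ref{lem:Dirac}, it suffices to show that $N_\sigma(K)$ is a clique of $G_\sigma$.
Suppose that two of its vertices are not adjacent in $G_\sigma$.
Among the paths of $G_\sigma$ that join them and have all inner vertices in $K$, take a shortest one, $v_1v_2 \cdots v_n$.
Then $n \geq 3$, and the path is induced in $G_\sigma$.

Let $A$ be as in Definition \ref{defn:summit}.
A vertex of $A$ is joined to every vertex of $K$ by an edge of sign $-\sigma$, so it lies neither in $K$ nor in $N_\sigma(K)$.
Thus the path avoids $A$.
Since $N_{-\sigma}(v_i) \subseteq A$ for all $i$, the path is induced in $G$ as well.
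Every $w \in A$ satisfies $w \se{-\sigma} v_i$ for $2 \leq i \leq n-1$.
Moreover, $w \se{\sigma} v_1$ is impossible, since (C2) applied to $v_1 \se{\sigma} w \se{-\sigma} v_2 \se{\sigma} v_3$ would give $v_1 \se{\sigma} v_3$.
By symmetry, $w \se{\sigma} v_n$ is impossible too.

Now choose $w_1 \in A \setminus N_{-\sigma}(v_n)$ and $w_2 \in A \setminus N_{-\sigma}(v_1)$.
By the above, $w_1v_n \notin E$ and $w_2v_1 \notin E$.
Neither $(v_1,\dots,v_n;w_1)$ nor $(v_1,\dots,v_n;w_2)$ is an induced mountain, by (C3), so $w_1 \se{-\sigma} v_1$ and $w_2 \se{-\sigma} v_n$.
In particular $w_1 \neq w_2$, and (C2) applied to $w_1 \se{-\sigma} v_1 \se{\sigma} v_2 \se{-\sigma} w_2$ gives $w_1 \se{-\sigma} w_2$.
Hence $(v_1,\dots,v_n;w_1,w_2)$ is an induced hill, contrary to (C3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, Second Step}
\label{subsec:step2}

Next we find summits for the two signs that fit together.
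Define a digraph $D$ on $V$ as follows: there is an arc $v \to w$, of sign $\sigma$, if
\begin{displaymath}
v \se{\sigma} w \qquad \mbox{and} \qquad N_{-\sigma}(v) \subseteq N_{-\sigma}(w) \enspace.
\end{displaymath}
Then
\begin{equation}
\label{eq:directed}
\mbox{every edge } vw \mbox{ of } G \mbox{ satisfies } v \to w \mbox{ or } w \to v \mbox{ (or both).}
\end{equation}
Indeed, if this failed for an edge $v \se{\sigma} w$, there would be vertices $u \in N_{-\sigma}(v) \setminus N_{-\sigma}(w)$ and $x \in N_{-\sigma}(w) \setminus N_{-\sigma}(v)$, and the alternating $4$-path $u \se{-\sigma} v \se{\sigma} w \se{-\sigma} x$ would violate (C2).

\begin{lem}
\label{lem:shortcut}
If $v \se{\sigma} w$ and $D$ has a directed path from $v$ to $w$, then $v \to w$.
\end{lem}
\begin{proof}
Consider two arcs $x \to y$ and $y \to z$, of signs $\tau$ and $-\tau$ respectively.
Then $x \in N_\tau(y) \subseteq N_\tau(z)$, so $x \se{\tau} z$.
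Since $y \in N_{-\tau}(z) \setminus N_{-\tau}(x)$, there is no arc $z \to x$, and therefore $x \to z$ by (\ref{eq:directed}).

It follows that all arcs of a shortest directed path from $v$ to $w$ have the same sign $\tau$, whence $N_{-\tau}(v) \subseteq N_{-\tau}(w)$.
Since $w \in N_\sigma(v) \setminus N_\sigma(w)$, we must have $\tau = \sigma$.
Thus $v \to w$.
\end{proof}

\begin{lem}
\label{lem:sink}
There are a sign $\sigma$ and a $\sigma$-summit $K$ such that $\{v\}$ is a $(-\sigma)$-summit for every $v \in K$.
\end{lem}
\begin{proof}
Let $K$ be a strong component of $D$ that no arc leaves; every finite nonempty digraph has one.
For $v \in K$ and any edge $v \se{\tau} u$, we have
\begin{equation}
\label{eq:sink}
N_{-\tau}(u) = N_{-\tau}(v) \ \mbox{ if } u \in K \enspace,
\qquad
N_{-\tau}(u) \subsetneq N_{-\tau}(v) \ \mbox{ if } u \notin K \enspace.
\end{equation}
The first assertion is Lemma \ref{lem:shortcut} applied in both directions.
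The second follows from (\ref{eq:directed}), because there is no arc $v \to u$.

No three vertices of $K$ satisfy $x \se{+} y \se{-} z$: otherwise (\ref{eq:sink}) gives $z \in N_-(y) = N_-(x)$ and $x \in N_+(y) = N_+(z)$, so that $xz$ has both signs.
As $G|_K$ is connected, all its edges therefore have the same sign $\sigma$ (if $|K| = 1$, choose $\sigma$ arbitrarily).
Now (\ref{eq:sink}) with $\tau = \sigma$ shows that $K$ is a $\sigma$-summit.
For $v \in K$ the set $N_{-\sigma}(v)$ is disjoint from $K$, so (\ref{eq:sink}) with $\tau = -\sigma$ shows that $\{v\}$ is a $(-\sigma)$-summit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, Final Step}
\label{subsec:step3}

Take $\sigma$ and $K$ as in Lemma \ref{lem:sink}.
By Lemma \ref{lem:summit}, some $v \in K$ is simplicial in $G_\sigma$.
The same lemma, applied to the $(-\sigma)$-summit $\{v\}$, shows that $v$ is simplicial in $G_{-\sigma}$.
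Thus $v$ satisfies (S1).
Since $v$ lies in a summit of each sign, it satisfies (S2) by Definition \ref{defn:summit}.
Hence $v$ is signed-simplicial, and Theorem \ref{thm:main} is proved.
\qed

\end{document}
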